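# A short proof of the embedding theorem $\Gamma^p_u(v)\hookrightarrow\Lambda^q(w)$ for arbitrary weights

Claude

*Autonomous unpublished manuscript*

**Abstract.** Křepela, Mihula and Turčinová determined, up to constants, the norm of the embedding $\Gamma^p_u(v)\hookrightarrow\Lambda^q(w)$ for all $0<p,q<\infty$, with no non-degeneracy assumptions on the weights. Their proof uses discretization and antidiscretization and treats four cases. We give a short self-contained proof. The upper bound follows in all cases at once by integrating an elementary two-point inequality against an explicit kernel. The lower bound follows from one family of test functions. The same tools also give the case $p=\infty$.

## 1. Introduction

### The theorem

Let $0<L\le\infty$. A *weight* is a measurable function $v\ge0$ on $(0,L)$ whose primitive $V(t)=\int_0^tv$ is positive and finite for $0<t<L$. Fix weights $u,v,w$ with primitives $U,V,W$, and assume $u>0$ a.e.

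For $0<p,q<\infty$, let $C\in[0,\infty]$ be the least constant such that

$$
\left(\int_0^L (f^*)^q\,w\right)^{1/q}\le C\left(\int_0^L (f_u^{**})^p\,v\right)^{1/p},
\qquad f_u^{**}(t)=\frac1{U(t)}\int_0^tf^*u. \tag{1}
$$

Here $f$ is any measurable function, on a nonatomic $\sigma$-finite measure space of measure $L$, for which the integral on the right is finite, and $f^*$ is its nonincreasing rearrangement.

Values at $0$ and $L$ are one-sided limits unless defined otherwise, and $0\cdot\infty=1/\infty=\infty/\infty=0$. In Sections 1–4, the constants in $\lesssim$ and $\approx$ depend only on $p$ and $q$. Put

$$
T(t)=\int_t^L\frac{v}{U^p},\qquad \phi=(V+U^pT)^{1/p},\qquad \rho=\frac U\phi .
$$

Since $\phi(t)^p=\int_0^L\min\{1,U(t)/U(s)\}^p\,v(s)\,ds$, both $\phi$ and $\rho$ are nondecreasing. With $\beta=q/(1-q)$ when $q<1$, put

$$
\Psi(t)=
\begin{cases}
\displaystyle U(t)\sup_{t\le s<L}\frac{W(s)^{1/q}}{U(s)}, & q\ge1,\\[3mm]
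\displaystyle\left(\int_0^L\min\Big\{1,\frac{U(t)}{U(s)}\Big\}^{\beta}W(s)^\beta w(s)\,ds\right)^{1/\beta}, & q<1.
\end{cases}
$$

**Theorem 1** ([KMT, Theorem 4.1]). *If $p\le q$, then*

$$
C\approx\sup_{0<t<L}\frac{\Psi(t)}{\phi(t)}. \tag{2}
$$

*If $q<p$ and $r=pq/(p-q)$, then*

$$
C\approx\left(\int_0^L\frac{\Psi^r\,V\,T\,U^{p-1}u}{\phi^{\,r+2p}}\right)^{1/r}
+\rho(0)\cdot\frac{\Psi}{U}(0)+\frac{\Psi(L)}{\phi(L)}. \tag{3}
$$

In [KMT] the theorem is written with four constants $A_1,\dots,A_4$. They correspond to (2) and (3) as follows.

For $q\ge1$, monotonicity of $\rho$ gives $\sup\Psi/\phi=\sup W^{1/q}/\phi=A_1$. Also $(\Psi/U)(0)=\sup W^{1/q}/U$ and $\Psi(L)=W(L)^{1/q}$, so the right side of (3) is $A_2$.

For $q<1$ we have

$$
\Psi(t)^\beta=(1-q)W(t)^{1/(1-q)}+U(t)^\beta\int_t^LW^\beta w\,U^{-\beta}. \tag{4}
$$

By monotone convergence, $(\Psi/U)(0)^\beta=\int_0^LW^\beta wU^{-\beta}$ and $\Psi(L)^\beta=\int_0^LW^\beta w$. So the right sides of (2) and (3) are $A_3$ and $A_4$, up to factors depending only on $q$.

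### Previous proofs

Gogatishvili and Pick [GP1] characterized (1) by discretization and antidiscretization when $L=\infty$ and $\int_0^1vU^{-p}=\int_1^\infty v=\infty$. Sinnamon [S] and Gogatishvili and Kerman [GK] avoided discretization in describing the Köthe dual of $\Gamma^p(v)$, which is the case $q=1$, $u\equiv1$.

To my knowledge, the only proof of the full theorem is that of [KMT]. It uses:

- the theory of covering sequences and quasiconcave functions from the monograph [EGO];
- four further discretization results, [KMT, Theorem 3.2 and Lemmas 3.3–3.5];
- weighted Hardy inequalities and their sharpness, including the case treated in [SS];
- several pages of arguments from [GP1].

The later memoir [GMPTU] treats more general embeddings when $p\le q$, and takes the discretization lemmas of [KMT] as input.

### What is new

The contribution is a proof of Theorem 1 that uses none of this machinery. Apart from a standard fact about rearrangements, it needs only basic integration theory and the inequalities of Hölder and Minkowski.

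The main new step is to integrate the two-point inequality (10) against an explicit measure on pairs of points. This gives the upper bound for all $p$ and $q$ at once. The limit terms in (3) enter as two point masses, so degenerate weights need no separate theory. No norm is discretized. The only discrete ingredient is a finite sum of test functions in the lower bound for $q<p$.

Several ingredients have known origins, although all are proved here.

- Our atoms are the nonincreasing functions in the unit ball of a normalized Peetre $J$-functional for $(L^1,L^\infty)$.
- Lemma 1 is an easy special case of the known embeddings between $\Lambda$-spaces; compare [Sa, SS].
- The density of the measure $m$ is read off from the conditions in [GP1, KMT]. Parts (a) and (b) of Lemma 2 are a form of the representation formula [EGO, Theorem 2.4.4].
- The use of marginals in the upper bound is the idea of Schur's test. Summing almost extremal functions at separated points is a standard device, used also in [GP1].

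## 2. Reductions and atoms

Every nonnegative nonincreasing function on $(0,L)$ agrees a.e. with a rearrangement [BS, Chapter 2, Corollary 7.8]. So (1) is an inequality on the cone $\mathcal D$ of nonincreasing functions $f:(0,L)\to[0,\infty)$.

The substitution $\tau=U(t)$ preserves monotonicity and carries $u\,dt$ to $d\tau$. It replaces $L,u,v,w$ by $U(L)$, $1$, $(v/u)\circ U^{-1}$, $(w/u)\circ U^{-1}$. It leaves $C$ and the right sides of (2) and (3) unchanged. So, as noted in [KMT], **we may assume $u\equiv1$ and $U(t)=t$.** Write

$$
F(t)=\int_0^tf,\qquad f^{**}(t)=\frac{F(t)}t,\qquad \|f\|=\|f^{**}\|_{L^p(v)},\qquad N(f)=\|f\|_{L^q(w)}.
$$

For $f\in\mathcal D$, the function $f^{**}$ is nonincreasing and $F$ is nondecreasing. Therefore $f^{**}(s)\ge f^{**}(x)\min\{1,x/s\}$. Taking the $L^p(v)$ norm in $s$ gives

$$
\phi(x)f^{**}(x)\le\|f\|\qquad(0<x<L). \tag{5}
$$

If $T$ is infinite at one point of $(0,L)$, it is infinite at all of them. Then $C=0$ by (5), and the right sides of (2) and (3) vanish by convention. **From now on $T$ is finite**, so $0<\phi<\infty$ on $(0,L)$.

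For $0<t<L$, call $e\in\mathcal D$ a *$t$-atom* if $e\le1$ and $\int_0^Le\le t$. Every $t$-atom satisfies

$$
e^{**}(x)\le\min\{1,t/x\}. \tag{6}
$$

Define

$$
\psi(t)=\sup\{N(e): e\text{ is a }t\text{-atom}\}\in(0,\infty].
$$

Clearly $\psi$ is nondecreasing. Also $\psi(t)/t$ is nonincreasing, because $(s/t)e$ is an $s$-atom whenever $e$ is a $t$-atom and $s<t$.

**Lemma 1.** $\psi\approx\Psi$ *on $(0,L)$.*

*Proof.* Let $q\ge1$. The $t$-atoms $(t/s)\chi_{(0,s)}$, for $t\le s<L$, show that $\psi(t)\ge\Psi(t)$. Conversely, $W(s)^{1/q}\le(1+s/t)\Psi(t)$ for all $s$. Write a $t$-atom as $e=\int_0^1\chi_{\{e>z\}}\,dz$, and let $\ell(z)$ be the length of the interval $\{e>z\}$. Minkowski's inequality gives

$$
N(e)\le\int_0^1W(\ell(z))^{1/q}\,dz\le\Psi(t)\int_0^1\Big(1+\frac{\ell(z)}t\Big)dz\le2\Psi(t).
$$

Let $q<1$, and extend $w$ and all atoms by zero to $(0,\infty)$. Insert

$$
\min\{1,t/s\}^\beta=\beta t^\beta\int_{\max\{s,t\}}^\infty x^{-\beta-1}\,dx
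$$

in the definition of $\Psi$. Fubini's theorem gives

$$
\Psi(t)^q=q^{1-q}\,t^qB,\qquad\text{where } B=\left(\int_t^\infty\Big(\frac{W(x)}x\Big)^{1/(1-q)}dx\right)^{1-q}.
$$

A $t$-atom satisfies $e(s)^q\log2\le\int_s^{2s}e(x/2)^q\,dx/x$. By Fubini's theorem, Hölder's inequality and (4),

$$
N(e)^q\le W(t)+\frac1{\log2}\int_t^\infty e(x/2)^q\,\frac{W(x)}x\,dx
\le W(t)+\frac{(2t)^qB}{\log 2}\lesssim\Psi(t)^q .
$$

Conversely, let $b\ge0$ vanish on $(0,t)$ and satisfy $\|b\|_{L^{1/q}(0,\infty)}\le1$. Put

$$
G(s)=\int_s^\infty b(x)\frac{dx}x=\int_1^\infty b(\lambda s)\frac{d\lambda}\lambda .
$$

Minkowski's inequality gives $\|G\|_{L^{1/q}}\le\int_1^\infty\lambda^{-q-1}d\lambda=1/q$. So $e=t\,(qG)^{1/q}$ is nonincreasing and has integral at most $t$. It is constant on $(0,t)$, so $e\le1$, and its restriction to $(0,L)$ is a $t$-atom. Hence

$$
\psi(t)^q\ge N(e)^q=q\,t^q\int_t^\infty b(x)\frac{W(x)}x\,dx .
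$$

The supremum over $b$ gives $\psi(t)^q\ge q\,t^qB\approx\Psi(t)^q$. ∎

## 3. The kernel

Put $\theta=V/\phi^p$, so that $1-\theta=T\rho^p$ and $0\le\theta\le1$. Let $M$ be a primitive of $\theta(1-\theta)/t$ on $(0,L)$. Differentiating $\phi^p=V+t^pT$ gives $(\phi^p)'=pt^{p-1}T$. Hence $t\phi'/\phi=1-\theta$ and $t\rho'/\rho=\theta$, and so

$$
M'=\frac{VTt^{p-1}}{\phi^{2p}}=\theta\,\frac{\phi'}\phi=(1-\theta)\,\frac{\rho'}\rho . \tag{7}
$$

We use two measures:

- $n$ is the measure $v\phi^{-p}\,dx$ on $(0,L)$;
- $m$ is the measure on $[0,L]$ consisting of $M'(y)\,dy$ on $(0,L)$ and unit masses at $0$ and $L$.

For $x\in(0,L)$ and $y\in[0,L]$, define

$$
k(x,y)=\begin{cases}\phi(x)/\phi(y),&x\le y,\\ \rho(y)/\rho(x),&y\le x.\end{cases}
$$

Then $0\le k\le1$, and $k(x,y)=k(x,s)k(s,y)$ whenever $s$ lies strictly between $x$ and $y$. Moreover,

$$
k(x,y)=\frac{\phi(x)}{\phi(y)}\min\{1,y/x\}\qquad(0<y<L). \tag{8}
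$$

**Lemma 2.** *Let $0<s<L$ and $a>0$.*

(a) *For $0<y<L$ we have $k(s,y)\le\exp(-|M(s)-M(y)|)$. Consequently $\int k(s,y)^a\,dm(y)\le2+2/a$.*

(b) *We have*

$$
\int_{(s,L]}k(s,y)^a\,dm(y)\ge\frac{\theta(s)}{1+a+p},\qquad
\int_{[0,s)}k(s,y)^a\,dm(y)\ge\frac{1-\theta(s)}{1+a+p}.
$$

(c) *If $a\ge p$, then*

$$
\int_0^sk(x,s)^a\,dn(x)\ge\frac pa\,\theta(s)^{a/p},\qquad
\int_s^Lk(x,s)^a\,dn(x)\ge\frac pa\,(1-\theta(s))^{a/p}.
$$

*If $a\le p$, both inequalities are reversed.*

*Proof.* (a) By (7), $0\le M'\le\min\{(\log\phi)',(\log\rho)'\}$. This gives the pointwise bound. The substitution $z=M(y)$ then bounds the integral over $(0,L)$ by $2/a$. Each endpoint contributes at most $1$.

(b) On $(s,L)$, (7) gives $M'\ge V(s)\phi^{-p-1}\phi'$. Since $V(s)\le\phi(L)^p$,

$$
\int_{(s,L]}\phi^{-a}\,dm\ge V(s)\left[\frac{\phi(s)^{-a-p}-\phi(L)^{-a-p}}{a+p}+\phi(L)^{-a-p}\right]
\ge\frac{V(s)\,\phi(s)^{-a-p}}{1+a+p}.
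$$

On $(0,s)$, (7) gives $M'\ge T(s)\rho^{p-1}\rho'$. Since $T(s)\rho(0)^p\le1$,

$$
\int_{[0,s)}\rho^{a}\,dm\ge T(s)\left[\frac{\rho(s)^{a+p}-\rho(0)^{a+p}}{a+p}+\rho(0)^{a+p}\right]
\ge\frac{T(s)\,\rho(s)^{a+p}}{1+a+p}.
$$

Multiply these by $\phi(s)^a$ and $\rho(s)^{-a}$, respectively.

(c) The two integrals equal

$$
\phi(s)^{-a}\int_0^s(\phi^p)^{a/p-1}\,V'\qquad\text{and}\qquad\rho(s)^a\int_s^L(\rho^{-p})^{a/p-1}\,(-T').
$$

Now use $\phi^p\ge V$ and $\rho^{-p}\ge T$, and integrate, noting that $V(0)=T(L)=0$. ∎

## 4. Proof of Theorem 1

Put $h=\psi/\phi$ on $(0,L)$, and define

$$
h(0)=\rho(0)\cdot\lim_{t\to0}\frac{\psi(t)}t,\qquad h(L)=\frac{\psi(L)}{\phi(L)} .
$$

At each endpoint $y\in\{0,L\}$,

$$
\text{either }\ h(y)=0\text{ and }k(\cdot,y)\equiv0,\qquad\text{or }\ h(y)=\lim_{t\to y}h(t). \tag{9}
$$

The first alternative holds at $0$ if $\rho(0)=0$, and at $L$ if $\phi(L)=\infty$. Otherwise the second holds.

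If $q<p$, let $H=(\int h^r\,dm)^{1/r}$. If $p\le q$, let $r=\infty$ and $H=\sup_{(0,L)}h$, which equals $\sup_{[0,L]}h$ by (9). By Lemma 1 and (7), Theorem 1 is the assertion

$$
C\approx H.
$$

For $f\in\mathcal D$ we write $g=\phi f^{**}$. Then $\|g\|_{L^p(n)}=\|f\|$, and $\sup g\le\|f\|$ by (5).

### The upper bound

Let $f\in\mathcal D$ be nonzero with $\|f\|<\infty$, so that $0<F<\infty$ on $(0,L)$. Let $I(x,y)$ be the open interval with endpoints $x$ and $y$. We claim that

$$
k(x,y)\,N\big(f\chi_{I(x,y)}\big)\le g(x)\,h(y)\qquad(0<x<L,\ \ 0\le y\le L). \tag{10}
$$

For $0<y<L$, put $z=\min\{x,y\}$ and

$$
e=\frac z{F(x)}\,\min\{f,f(z)\}\,\chi_{(0,\max\{x,y\})}.
$$

Then $e\le zf(z)/F(x)\le1$. If $x\le y$, then $e$ is supported in $(0,y)$, so $\int e\le y$. If $y<x$, then $\int e\le zF(x)/F(x)=y$. Thus $e$ is a $y$-atom, and

$$
\frac z{F(x)}\,N\big(f\chi_{I(x,y)}\big)\le N(e)\le\psi(y).
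$$

By (8), this is (10). The cases $y=0$ and $y=L$ follow from (9) and Fatou's lemma.

Now integrate the $q$-th power of (10) against the measure

$$
d\pi(x,y)=k(x,y)^p\,dn(x)\,dm(y).
$$

By Fubini's theorem,

$$
\int_0^Lf^q\,w\,R\le\iint g(x)^qh(y)^q\,d\pi,\qquad
R(s)=\iint_{\{(x,y):\,s\in I(x,y)\}}k(x,y)^{p+q}\,dn(x)\,dm(y). \tag{11}
$$

The domain of the last integral consists of the two rectangles $\{x<s<y\}$ and $\{y<s<x\}$. On each of them $k(x,y)=k(x,s)k(s,y)$, so the integral factors. Lemma 2(b) and (c), with $a=p+q$, give

$$
R(s)\gtrsim\theta(s)^{2+q/p}+(1-\theta(s))^{2+q/p}\gtrsim1 .
$$

The first marginal of $\pi$ is at most $(2+2/p)\,n$, by Lemma 2(a). The second marginal is at most $m$. Indeed, $\int k(x,y)^p\,dn(x)=1$ for $0<y<L$ by Lemma 2(c), and this integral is at most $1$ at the endpoints by Fatou's lemma.

Let $P=\max\{p,q\}$, so that $1/q=1/P+1/r$. Hölder's inequality in (11) yields

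$$
N(f)\lesssim\|g\|_{L^P(n)}\,H\le(\sup g)^{1-p/P}\,\|g\|_{L^p(n)}^{p/P}\,H\le\|f\|\,H .
$$

Hence $C\lesssim H$.

### The lower bound

Assume $C<\infty$. By (6), every $t$-atom has $\|e\|\le\phi(t)$. So $h\le C$ on $(0,L)$, and by (9) also at the endpoints. This proves $H\le C$ when $p\le q$.

Let $q<p$. It remains to show that $\int_{(0,L)}h^r\,dm\lesssim C^r$. The sets

$$
E_j=\{y\in(0,L): j\le M(y)<j+1\},\qquad j\in\mathbb Z,
$$

cover $(0,L)$ and satisfy $m(E_j)\le1$. So the integral is at most $\sum_j\sup_{E_j}h^r$, summed over the nonempty $E_j$. It therefore suffices to prove

$$
S:=\sum_{j\in J}h(y_j)^r\lesssim C^r \tag{12}
$$

for every nonempty finite set $J$ of such indices and every choice of $y_j\in E_j$. Note that $0<S<\infty$.

Put $\sigma=\min\{1,q\}$. If $x\in E_i$, then $|M(x)-M(y_j)|\ge|i-j|-1$. So Lemma 2(a) gives

$$
\sum_{j\in J}k(x,y_j)^\sigma\lesssim1\qquad(0<x<L). \tag{13}
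$$

Choose $y_j$-atoms $e_j$ with $N(e_j)\ge\psi(y_j)/2$. Set $c_j=h(y_j)^{r/p}$ and

$$
f=\left(\sum_{j\in J}\Big(\frac{c_j\,e_j}{\phi(y_j)}\Big)^\sigma\right)^{1/\sigma}\in\mathcal D. \tag{14}
$$

Since $\sigma\le q$, we have $f^q\ge\sum_j(c_je_j/\phi(y_j))^q$. Hence

$$
N(f)^q\ge2^{-q}\sum_jc_j^q\,h(y_j)^q=2^{-q}S. \tag{15}
$$

Since $\sigma\le1$, Minkowski's inequality in $L^{1/\sigma}(0,x)$, followed by (6) and (8), gives

$$
g(x)^\sigma\le\sum_j\Big(\frac{c_j\,\phi(x)\,e_j^{**}(x)}{\phi(y_j)}\Big)^\sigma\le\sum_jc_j^\sigma\,k(x,y_j)^\sigma. \tag{16}
$$

Since $\sigma<p$, Hölder's inequality and (13) turn this into $g(x)^p\lesssim\sum_jc_j^p\,k(x,y_j)^\sigma$. Integrate against $n$ and apply Lemma 2(c) with $a=\sigma$:

$$
\|f\|^p\lesssim\sum_jc_j^p=S.
$$

Thus $S^{1/q}\lesssim N(f)\le C\|f\|\lesssim C\,S^{1/p}$, which is (12). Theorem 1 is proved. ∎

## 5. The case $p=\infty$

The same tools prove the weak-type companion of Theorem 1. For non-degenerate weights it goes back to [GP2].

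Let $0<q<\infty$. Let $C$ now be the least constant in (1) when the norm on the right is replaced by $\|f\|=\operatorname{ess\,sup}\,f_u^{**}v$. Put

$$
\Phi(t)=\operatorname*{ess\,sup}_{0<s<L}\,v(s)\min\{1,U(t)/U(s)\}.
$$

Given $\gamma,\delta\in[0,\infty)$ and a nonnegative Borel measure $\nu$ on $(0,L)$, redefine

$$
V(t)=\gamma+\int_{(0,t]}U\,d\nu,\qquad T(t)=\delta+\nu\big((t,L)\big),\qquad\phi=V+UT,\qquad\rho=U/\phi .
$$

**Theorem 2** ([KMT, Theorem 4.3]). *Suppose that $B_1\Phi\le\phi\le B_2\Phi$ with $0<B_1,B_2<\infty$. Then*

$$
C\approx\left(\int_0^L\frac{\Psi^q\,V\,T\,u}{\phi^{\,q+2}}\right)^{1/q}+\rho(0)\cdot\frac\Psi U(0)+\frac{\Psi(L)}{\phi(L)},
$$

*with constants depending only on $q$, $B_1$ and $B_2$.*

In [KMT], $\Phi$ is written as an iterated supremum, and the formula has $\Phi$ in place of $\phi$ and $[t,L)$ in place of $(t,L)$. These differences do not affect the statement.

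*Proof.* As before, we may assume $U(t)=t$. This time $v$ becomes $v\circ U^{-1}$, and $\nu$ becomes its image under $U$. The proof of (5) gives $\Phi f^{**}\le\|f\|$. If $\Phi$ is infinite somewhere, it is infinite everywhere and both sides of the assertion vanish. So assume that it is finite.

Then $\phi(t)=\gamma+\int_0^tT$, the function $V$ is nondecreasing, and $T$ is nonincreasing. Define $\theta,M,m,k,h$ as before, with $1$ in place of $p$. Then (7) holds a.e. with that exponent, and (9) and Lemma 2(a), (b) hold with the same proofs. By Lemma 1, we must show that $C^q\approx\int h^q\,dm$.

For each rational $x\in(0,L)$ we have $v\le\Phi(x)\lesssim\phi(x)$ a.e. on $(0,x)$. Since $\phi$ is continuous, $v\lesssim\phi$ a.e. Together with $\Phi f^{**}\le\|f\|$, this shows that $\|f\|\approx\sup g$, where $g=\phi f^{**}$.

*Lower bound.* Single atoms give $h\lesssim C$ on $[0,L]$, as before. Now take $c_j=1$ in (14). Then $\sup g\lesssim1$ by (16) and (13). The inequality in (15) gives $\sum_jh(y_j)^q\lesssim C^q$. Hence $\int h^q\,dm\lesssim C^q$.

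*Upper bound.* Let $f\in\mathcal D$ satisfy $g\le1$, so that $f\le1/\phi$ and $F\le\rho$. Fix $y\in(0,L)$. Define $e=1$ on $(0,y]$ and $e=\phi(y)\,f\,k(\cdot,y)^2$ on $(y,L)$. Then $e\in\mathcal D$, and $\phi(y)\,f\,k(\cdot,y)^2\le e\le1$ on all of $(0,L)$.

For $s>y$ we have $k(s,y)\le\min\{1,\rho(y)/F(s)\}$. The substitution $z=F(s)$ gives

$$
\int_0^Le\le y+\phi(y)\int_0^\infty\min\{1,\rho(y)/z\}^2\,dz=3y .
$$

So $e/3$ is a $y$-atom, and therefore

$$
N\big(f\,k(\cdot,y)^2\big)\le3h(y).
$$

This extends to $y=0$ and $y=L$ by (9) and Fatou's lemma. Integrate its $q$-th power against $m$. By Lemma 2(b), $\int k(s,y)^{2q}\,dm(y)\gtrsim1$ for every $s$. Hence $N(f)^q\lesssim\int h^q\,dm$. ∎
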